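\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,mathtools}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\renewcommand\P{\mathbb{P}}
\newcommand\E{\mathbb{E}}
\newcommand\R{\mathbb{R}}
\newcommand\Var{\operatorname{Var}}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}
\newcommand\rhosc{\rho_{\mathrm{sc}}}
\newcommand\eps{\varepsilon}
\newcommand\ii{\sqrt{-1}\,}
\newcommand\cH{\mathcal{H}}
\newcommand\cD{\mathcal{D}}
\newcommand\cR{\mathcal{R}}
\newcommand\cE{\mathcal{E}}

\begin{document}

\title[Sums of gaps at fixed index]{Sharp estimates for sums of GUE eigenvalue gaps at fixed index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the sum of $m$ consecutive normalized bulk gaps at a fixed index, for GUE and all other Gaussian $\beta$-ensembles, with no restriction on $m$. We find its mean and variance up to bounded errors and prove a local limit theorem. We bound its tails from both sides at every level, with the sharp exponent for all deviations that are not macroscopic. This gives an optimal form of the gap bounds of Tao. As an application, linear statistics of the interlacing gaps of the GUE minor process obey the variance bound that one would have for independent gaps.
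\end{abstract}

\maketitle

\section{Introduction}

In \cite{tao}, Tao proved bounds for GUE eigenvalue gaps at a fixed index, and for short sums of such gaps, that are uniform in the size of the matrix. He expected that these bounds were not sharp. In this paper we find the sharp bounds, for sums of any length.

\subsection{Eigenvalues of the Gaussian ensembles}

Fix $\beta>0$ and let $N$ be large. The \emph{Gaussian $\beta$-ensemble} is the random tuple $\lambda_1<\dots<\lambda_N$ with density proportional to
$$ \prod_{j<l}(\lambda_l-\lambda_j)^\beta \exp\Big(-\frac\beta2\sum_j\lambda_j^2\Big).$$
For $\beta=2$ this is the spectrum of a GUE matrix $H$ with density proportional to $e^{-\operatorname{tr}H^2}$, the normalization of \cite{tao}. Let $\rhosc(u)\coloneqq\frac2\pi(1-u^2)_+^{1/2}$, and define $\gamma_{j/N}$ by $\int_{-1}^{\gamma_{j/N}}\rhosc=j/N$. By the semicircle law \cite[\S 2.6]{agz}, $\lambda_j/\sqrt{2N}-\gamma_{j/N}$ tends to zero in probability, uniformly for $j/N$ bounded away from $0$ and $1$. The \emph{normalized gaps} and their sums are
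$$ g_j\coloneqq\sqrt{N/2}\,\rhosc(\gamma_{j/N})(\lambda_{j+1}-\lambda_j),\qquad S\coloneqq g_i+\dots+g_{i+m-1}.$$
We work in the bulk region
\begin{equation}\label{bulk}
\delta N\le i<i+m\le(1-\delta)N
\end{equation}
for a fixed $\delta>0$. There is no averaging in $i$. This is the source of the difficulty: $\lambda_i$ fluctuates over about $\sqrt{\log N}$ mean spacings \cite{gustavsson}, so estimates at a fixed energy do not transfer directly to a fixed index.

\subsection{Eigenvalue gaps in the bulk}

The limiting law of a single GUE gap was identified in \cite{tao-gap}, and its universality for $\beta\ge1$ was proved in \cite{ey}. The main theorem of \cite{tao} states that for $\beta=2$ all moments of $g_i$ are bounded, that
$$ \P(g_i\ge h)\ll e^{-h/4}\quad(h\ll\log\log N),\qquad \P(g_i\le h)\ll h^{2/3}\log^{1/2}\tfrac1h\quad(h\le\tfrac12),$$
and that for $m\le\log^{O(1)}N$ one has the local rigidity bounds
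\begin{equation}\label{tao-rigid}
\P(|S-m|>\alpha)\ll\frac{\log^{4/3}(2+m)}{\alpha^2},\qquad \E|S-m|^2\ll\log^{7/3}(2+m).
\end{equation}
Johnston \cite{johnston} improved these by exploiting log-concavity. For GUE he obtained $\P(g_i\ge h)\ll e^{-ch^2}$ and $\P(g_i\le h)\ll h$ for all $h>0$, and he gave versions for general convex potentials. From the second bound in \eqref{tao-rigid} he deduced
$$ \P(|S-m|>\alpha)\ll\exp\big(-c\alpha/\log^{7/6}(2+m)\big),$$
again for $m\le\log^{O(1)}N$. At the other extreme, when $m$ is a power of $N$, the Gaussian fluctuations of $\lambda_{i+m}-\lambda_i$ follow from the joint central limit theorems of \cite{gustavsson,bmp}.

More is known at fixed energy, and for the limiting $\mathrm{Sine}_\beta$ process. Logarithmic variance bounds for eigenvalue counts are in \cite{nv}. For $\mathrm{Sine}_\beta$, see \cite{vv,lz} for long intervals containing boundedly many points, \cite{hv1,hv2} for large deviations and overcrowding, and \cite{nik} for the distance from a typical point to its $m$th neighbour. Sums of gaps in the circular Riesz gas, where all indices are equivalent by symmetry, are treated in \cite{boursier}.

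\subsection{New results}

The function
\begin{equation}\label{M-def}
M(\theta)\coloneqq\int_0^1\Big(1-\frac{\theta}{u(1-u)}\Big)_+^{1/2}\,du
\end{equation}
is a decreasing bijection from $(-\infty,1/4]$ to $[0,\infty)$. Let $\Theta$ be its inverse, and set
$$ I_m(s)\coloneqq\frac{\pi^2}{2}\int_m^s u\,\Theta(m/u)\,du\qquad(s>0).$$
These elliptic integrals go back to Dyson's Coulomb fluid calculation for counts in an interval \cite{dyson}; see \cite{hv1} for the rigorous result for $\mathrm{Sine}_\beta$. In Section \ref{rate-sec} we check that
\begin{align}
I_m(s)&=\frac{\pi^2}{16}s^2+O(ms)&&(s\ge m),\label{I-large}\\
I_m(m+\alpha)&=\frac{\pi^2\alpha^2}{4\ell}\Big(1+O\Big(\frac{\log\ell}{\ell}\Big)\Big)&&\Big(\ell\coloneqq\log\frac m{|\alpha|}\ge2\Big),\label{I-mid}\\
I_m(s)&=\frac{m^2}{2}\log\frac ms+O(m^2)&&(s\le m),\label{I-small}\\
I_m(m+\alpha)&\asymp_\eps\frac{\alpha^2}{\log(2+m/|\alpha|)}&&(m+\alpha\ge\eps m).\label{I-order}
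\end{align}
Write $T(s)\coloneqq\P(S\ge s)$ for $s\ge m$, and $T(s)\coloneqq\P(S\le s)$ for $s<m$. Throughout the paper we associate to $s$ the quantities
$$ \alpha\coloneqq s-m,\qquad L\coloneqq\log\Big(2+\frac m{1+|\alpha|}\Big),\qquad \kappa\coloneqq\Big(\frac s{NL}\Big)^{1/2}.$$
Note that
\begin{equation}\label{kappa}
\kappa\ll\log^{-1/2}\Big(2+\frac N{1+|\alpha|}\Big)\qquad(|\alpha|\le N),
\end{equation}
so that $\kappa=o(1)$ whenever $\alpha=o(N)$, whatever the value of $m$.

\begin{theorem}[Sharp gap bounds]\label{main}
Fix $\beta,\delta>0$ and $0<\eps<1$. The following hold uniformly for $i,m$ obeying \eqref{bulk}.
\begin{itemize}
\item[(i)] (Mean and variance) We have $\E S=m+O(1)$ and
$$\Var S=\frac{2}{\beta\pi^2}\log m+O(1).$$
\item[(ii)] (Local limit theorem) Let $m\ge2$ and $\sigma^2\coloneqq\frac2{\beta\pi^2}\log m$. The density $f$ of $S$ satisfies, for all $z\in\R$,
$$\sigma f(m+\sigma z)=\frac{e^{-z^2/2}}{\sqrt{2\pi}}+O(1/\sigma).$$
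\item[(iii)] (Tails) For all $s\ge\eps m$ we have $\log\frac1{T(s)}\asymp1+I_m(s)$, and
$$\log\frac1{T(s)}=\beta I_m(s)+O\big(1+I_m(s)^{1/2}+\kappa I_m(s)\big).$$
\item[(iv)] (Repulsion) Let $d\coloneqq m+\beta m(m+1)/2$. For all $0<s\le m$,
$$ c\,(s/m)^d\le\P(S\le s)\le(Cs/m)^d.$$
\end{itemize}
All constants depend only on $\beta,\delta$ and, in (iii), on $\eps$.
\end{theorem}

Parts (iii) and (iv) together cover every $s>0$. They determine $\log T(s)$ up to a factor $1+o(1)$ whenever $T(s)\to0$ and $s-m=o(N)$. For comparison with \cite{tao,johnston}, we record what the theorem gives for GUE, using \eqref{I-large} and \eqref{I-order}.

\begin{corollary}
Let $\beta=2$ and assume \eqref{bulk}. For all $\alpha>0$,
$$ \P(|S-m|>\alpha)\le2\exp\Big(-\frac{c\alpha^2}{\log(2+m/\alpha)}\Big),\qquad \E|S-m|^2=\frac{\log m}{\pi^2}+O(1),$$
and the first bound is optimal up to the constants. Moreover $\P(g_i\le h)\asymp h^3$ for $0<h\le1$, and for $h\ge1$,
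$$\P(g_i\ge h)=\exp\Big(-\frac{\pi^2}8h^2+O\big(h+h^{5/2}N^{-1/2}\big)\Big).$$
\end{corollary}

For deviations $|s-m|\gg N$, which deform the semicircle law itself, part (iii) gives only the order of $\log T(s)$. We do not treat indices near the edge.

We now describe the proof, which makes no use of determinantal structure. It rests on loop equations \cite{johansson}, and we borrow from Bourgade, Mody and Pain \cite{bmp} the idea of testing the loop equation against powers of itself. The new feature is that the spectral parameter is attached to an eigenvalue: it runs along the random vertical line above $\lambda_i$. This changes the loop equation only by terms of lower order. On the other hand, the integral of the resolvent along this line counts the eigenvalues below $\lambda_i$, and so is not random at all. The result is an equation for the position of $\lambda_i$ with an error of $O(1)$ spacings.

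We apply this at $\lambda_i$ and $\lambda_{i+m}$ while confining $S$ to a bounded window around $s$. This produces a relation of Bohr--Sommerfeld type,
$$ s\,M\Big(-\frac{2f'(s)}{\beta\pi^2sf(s)}\Big)\approx m,$$
which we then integrate. Log-concavity, used for related purposes in \cite{bey,nst,johnston}, supplies the a priori bounds. The variance is computed by integration by parts, in the spirit of \cite{llw}.

\subsection{Application to the GUE minor process}

Let $\beta=2$, and let $\lambda'_1<\dots<\lambda'_{N-1}$ be the spectrum of $H$ with its last row and column removed. The \emph{interlacing gaps} are
$$\tilde g_l\coloneqq\sqrt{N/2}\,\rhosc(\gamma_{l/N})(\lambda_l'-\lambda_l).$$
For fixed $m$ and $A$, and coefficients $a_l$ supported on $m$ consecutive bulk indices, \cite[Theorem 1.4]{tao} gives
$$\Var\sum_l a_l\tilde g_l\ll\Big(\frac m{\log^A(2+m)}+o(1)\Big)\sum_l|a_l|^2.$$
This estimate is an input to Narayanan's limit theorem for random hives \cite{narayanan}. We remove the dependence on $m$ altogether.

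\begin{theorem}[Variance of interlacing statistics]\label{interlace}
For GUE and any complex numbers $a_1,\dots,a_{N-1}$,
$$\Var\sum_la_l\tilde g_l\le5\sum_l|a_l|^2\,\E g_l^2 .$$
In particular, if $a_l$ is supported on $\delta N\le l\le(1-\delta)N$, the variance is $O(\sum_l|a_l|^2)$.
\end{theorem}

\section{Notation}

The notations $X\ll Y$, $Y\gg X$ and $X=O(Y)$ mean that $|X|\le CY$ for all large $N$, and $X\asymp Y$ means that $X\ll Y\ll X$. Implied constants, and the positive constants $c,C$, may depend on $\beta,\delta,\eps$.

We rescale by $x_j\coloneqq\sqrt{N/2}\,\lambda_j$. On the chamber $x_1<\dots<x_N$, the vector $x$ has density $p\propto e^{-\cH}$, where
$$\cH(x)\coloneqq\frac\beta N\sum_jx_j^2-\beta\sum_{j<l}\log(x_l-x_j).$$
Put
$$ a\coloneqq x_i,\qquad b\coloneqq x_{i+m},\qquad \ell_j\coloneqq x_{j+1}-x_j,\qquad u_j\coloneqq x_j-N\gamma_{j/N},$$
and
$$F(u)\coloneqq N\int_{-\infty}^{u/N}\rhosc,\qquad \rho_j\coloneqq\rhosc(\gamma_{j/N}).$$
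Then $g_j=\rho_j\ell_j$, $F(N\gamma_{j/N})=j$ and $F'(N\gamma_{j/N})=\rho_j$. In the bulk we have $F'\asymp1$, $F''\ll1/N$ and $\rho_j-\rho_{j-1}\ll1/N$. In particular $S\asymp b-a$. Summation by parts gives
\begin{equation}\label{parts}
S=m+\rho_{i+m}u_{i+m}-\rho_iu_i-U+O(1),\qquad U\coloneqq\sum_{j=i+1}^{i+m}(\rho_j-\rho_{j-1})u_j,
\end{equation}
where the $O(1)$ is deterministic. For a vector field $\xi=(\xi_j)$ we write $\partial_\xi\coloneqq\sum_j\xi_j\partial_j$, where $\partial_j=\partial/\partial x_j$.

\section{Log-concave random variables}

The Hessian of $\cH$ is at least $2\beta/N$. Hence, by the Brascamp--Lieb inequality \cite{bl} applied to exponential tilts, any probability density $q$ with $q/p$ log-concave satisfies
\begin{equation}\label{subg}
\E_q\exp\langle v,x-\E_qx\rangle\le\exp(N|v|^2/4\beta)\qquad(v\in\R^N).
\end{equation}
By Pr\'ekopa's theorem, linear images of $x$ are log-concave. We write the density of $S$ as
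$$ f=(\max f)\,e^{-W},$$
so that $W\ge0$ is convex on $(0,\infty)$. We let $W'$ denote its right derivative.

\begin{lemma}[Standard facts]\label{facts}
Let $X$ be a real random variable with log-concave density $\varphi$ and mode $s_*$.
\begin{itemize}
\item[(i)] $\max\varphi\asymp(\Var X)^{-1/2}$, and both $\P(X\ge\E X)$ and $\P(X\le\E X)$ are at least $1/e$.
\item[(ii)] $\P(X\ge s)\le\varphi(s)/\max\varphi$ for $s\ge s_*$, and $\P(X\le s)\le\varphi(s)/\max\varphi$ for $s\le s_*$.
\item[(iii)] If $X>0$ and $\varphi(u)/u^\beta$ is log-concave, then $\E X^{-r}\ll_r(\E X)^{-r}$ for $0<r<1+\beta$.
\item[(iv)] If $X>0$, then $\E\log X=\log\E X+O(1)$.
\end{itemize}
\end{lemma}

\begin{proof}
For (i) see \cite[\S5]{lv}. Part (ii) holds because $\varphi(s)/\P(X\ge s)$ is nondecreasing, and by symmetry. Borell \cite{borell} showed that $t\mapsto\Gamma(t+1)^{-1}\int_0^\infty u^th(u)\,du$ is log-concave on $(-1,\infty)$ when $h$ is log-concave and integrable. Taking $t=\beta-r,\beta,\beta+1$ gives (iii). The same argument with $\beta=0$ and $r=1/2$, together with Jensen's inequality, gives (iv).
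\end{proof}

The next lemma says that conditioning on $S$ does not move the barycenter very far.

\begin{lemma}\label{bary}
For all $s>0$ we have $|\E(x|S=s)-\E x|^2\ll N(1+W(s))$.
\end{lemma}

\begin{proof}
Let $X\coloneqq\langle v,x-\E x\rangle$. Let $\tilde f$ be the density of $S$ under the law proportional to $e^Xp$; it is log-concave. By Lemma \ref{facts}(i), some interval $J$ of length $O(1/\max\tilde f)$ has $\tilde f$-mass at least $1/2$. Since $\E e^X\ge1$, Cauchy--Schwarz gives
$$\tfrac14\le\E e^{2X}\,\P(S\in J)\ll\E e^{2X}\,\max f/\max\tilde f.$$
Therefore, by \eqref{subg},
$$\E(e^X|S=s)=\E e^X\,\tilde f(s)/f(s)\ll\exp\big(W(s)+O(N|v|^2)\big).$$
Apply Jensen's inequality, and take $v$ in the direction of $\E(x|S=s)-\E x$ with $N|v|^2=1+W(s)$.
\end{proof}

\section{The rate function}\label{rate-sec}

We shall meet $M$ in a different form, which also extends it to the whole line.

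\begin{lemma}\label{M-lem}
Let $z(v)\coloneqq-1/(v(v+\ii))$. The formula
\begin{equation}\label{M-alt}
M(\theta)=1-2\int_0^\infty\Im\sqrt{1+\theta z(v)}\,dv,
\end{equation}
with the principal square root, defines a continuous, strictly decreasing extension of \eqref{M-def} to $\R$. For $\theta\neq0$ in any bounded set,
\begin{equation}\label{M-der}
-M'(\theta)\asymp\log(2+1/|\theta|)\qquad\text{and}\qquad -M'(\theta)=\log(1/|\theta|)+O(1).
\end{equation}
\end{lemma}

\begin{proof}
For $\theta\le1/4$, the function $1+\frac\theta{w(w-1)}$ omits $(-\infty,0]$ on the upper half-plane. Apply Cauchy's theorem to its square root minus $1$, on the half-strip above $[0,1]$. The function equals $1+\theta z(v)$ at $w=\ii v$, and the conjugate of this at $w=1+\ii v$. Taking real parts shows that \eqref{M-def} and \eqref{M-alt} agree.

For bounded $\theta$ we have $|1+\theta z|\asymp1+|\theta z|$, because $\Im z\asymp|z|$ when $v\ll1$. So \eqref{M-alt} is continuous, and it is $C^1$ away from $0$, with
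$$-M'(\theta)=\int_0^\infty\Im\frac{z}{\sqrt{1+\theta z}}\,dv.$$
The integrand is positive, since $0<\arg z<\pi$ and $\arg z-\pi<\arg(1+\theta z)<\arg z$. The range $v\le|\theta|$ contributes $O(1)$. For $v>|\theta|$ the integrand is $\frac1{v(1+v^2)}+O(|\theta|/v^2)$. This gives \eqref{M-der}.
\end{proof}

Since $M(1/4)=0$, the lemma gives $\Theta(r)=\frac14+O(r)$ for $r\le1$, which implies \eqref{I-large}. From \eqref{M-def} we have $M(\theta)^2=\pi^2|\theta|+O(1)$ for $\theta\le0$. Thus $\Theta(r)=-r^2/\pi^2+O(1)$ for $r\ge1$, which implies \eqref{I-small}. Since $M(0)=1$, the first estimate in \eqref{M-der} gives
\begin{equation}\label{I-der}
|I_m'(s)|\asymp\frac{|\alpha|}{\log(2+m/|\alpha|)},\qquad I_m''(s)\ll\frac1L\qquad(s\ge\eps m),
\end{equation}
and the second gives $I_m'(s)=\frac{\pi^2\alpha}{2\ell}(1+O(\frac{\log\ell}\ell))$, with $\ell$ as in \eqref{I-mid}. Integrating, we obtain \eqref{I-order} and \eqref{I-mid}.

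\section{Loop equation calculations}\label{loop-sec}

\subsection{The weighted ensembles}

Choose $\delta_1>0$, depending on $\delta$, so that $|\gamma_{j/N}|\le1-4\delta_1$ for $\delta N\le j\le(1-\delta)N$. Define the log-concave cutoff
$$\Omega\coloneqq\omega(a)\omega(b),\qquad\omega(u)\coloneqq\min\Big(1,\frac{((1-\delta_1)N-|u|)_+}{\delta_1N}\Big)^5 .$$
Let $h\ge0$ be a Lipschitz log-concave function, and consider the probability densities
$$q_1\propto h(S)\,p,\qquad q\propto\Omega\,q_1.$$
We write $\|\cdot\|_r$ for the $L^r(q)$ norm. Define a constant $\tau$ and a random variable $\psi$ by
$$\frac{h'}h(S)=\frac\beta2(\tau+\psi),\qquad\E_q\psi=0.$$
Throughout this section we assume that
\begin{equation}\label{except}
\P_{q_1}(\Omega<1)\ll e^{-cN},
\end{equation}
and that we are in one of the following two cases.
\begin{itemize}
\item[(A)] $h=1$, so that $\tau=\psi=0$. Here we set $s\coloneqq m$.
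\item[(B)] $h$ is supported in $[s-\eps/2,s+\eps/2]$ for some $\eps m\le s\le2N$, and $\|\psi\|_4\ll1$, $\tau\ll s$, $|\tau|\le c_1N$. Here $c_1>0$ is sufficiently small in terms of $\beta,\delta,\eps$ and these two implied constants.
\end{itemize}
By \eqref{except} we have $\|\nabla\log\Omega\|_4\ll1/N$. Also, a random variable of size $N^{O(1)}$ in $L^2(q_1)$ has the same mean under $q$ and $q_1$, up to an error $O(1/N)$.

For a vector field $\xi$ put $\cD(\xi)\coloneqq-q^{-1}\sum_j\partial_j(q\xi_j)$. As $\beta>0$, the density $q$ vanishes on the boundary of the chamber and has integrable gradient. Hence
\begin{equation}\label{ibp}
\E_q\,\cD(\xi)\Phi=\E_q\,\partial_\xi\Phi
\end{equation}
whenever $\xi,\Phi$ and their first derivatives grow at most polynomially. The same holds with $p$ in place of $q$.

\subsection{A local law above an eigenvalue}

Define
$$Y(w)\coloneqq\frac{2w}N+\sum_j\frac1{x_j-w},\qquad y_0(w)\coloneqq\frac{2w}N+\int\frac{dF(u)}{u-w}=\frac2N\sqrt{w^2-N^2},$$
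and
$$K(w)\coloneqq\sum_j\frac{\partial_jS}{w-x_j},\qquad Q\coloneqq y_0^2-\tau K.$$
Unless stated otherwise, these are evaluated at the random point
$$w=a+\ii\eta,\qquad\eta>0.$$
A prime denotes the derivative in $w$, whereas $\partial_j$ is a total derivative, so that $\partial_i$ also acts on $w$. In case (A) the terms containing $K$ vanish, and statements about $K$ should be ignored. Put
$$k\coloneqq\frac s{\eta(\eta+s)},\qquad R=R(\eta)\coloneqq\Big(1+\frac{\eta^2}{N^2}+|\tau|k\Big)^{1/2}.$$
The function $\eta R$ is increasing, and equals $1$ at a point $\eta_0\asymp1/(1+|\tau|)$ with $\eta_0\le1$. Direct integration gives
\begin{equation}\label{R-int}
\int_0^{\eta_0}R\,d\eta\ll1,\qquad\int_{\eta_0}^\infty\frac{d\eta}{\eta^2R}\ll1,\qquad\int_{\eta_0}^\infty\frac{d\eta}{\eta R}\ll\log N.
\end{equation}

Let $\hat\rho(v)\coloneqq\rho_j$ when $x_j<a+v<x_{j+1}$. For any $C^1$ function $\varphi$,
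$$\sum_j\varphi(x_j)\partial_jS=\int_0^{b-a}\hat\rho(v)\varphi'(a+v)\,dv\ll\min(\sup|\varphi|,\,s\sup|\varphi'|),$$
since $\sum_j|\partial_jS|\ll1$ and, in case (B), $b-a\asymp s$. In particular $K\ll k$. We also have $\Im Y/\eta=2/N+\sum_j|x_j-w|^{-2}$. These two facts give
\begin{equation}\label{ders}
\begin{gathered}
Q\ll R^2,\qquad Q'\ll R^2/\eta,\qquad Y'\ll|Y|/\eta,\\
\partial_\xi Q\ll R^2/\eta^2,\qquad\partial_\xi Y\ll|Y|/\eta^2\qquad\text{whenever }\max_j|\xi_j|\le1/\eta.
\end{gathered}
\end{equation}

\begin{lemma}[Local law]\label{local}
On the support of $q$, the quantity $Q$ has a square root $y$ with $\Im y\asymp|y|\asymp R$. The difference $Z\coloneqq Y-y$ satisfies
$$\|Z\|_4\ll1/\eta\qquad(\eta\ge\eta_0).$$
\end{lemma}

\begin{proof}
For the first claim it is enough to show that $Q$ is at distance $\gg R^2$ from $[0,\infty)$. We have $-\Re y_0^2\asymp1+\eta^2/N^2$ and $|\Im y_0^2|\le8\eta/N$. If $|\tau|k\le c$ for a small enough $c$, then $-\Re Q\gg R^2$. Otherwise $\eta\le|\tau|/c\ll s$ and $R^2\asymp|\tau|k$, and
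$$\Im K=\int_0^{b-a}\frac{2v\eta\,\hat\rho(v)}{(v^2+\eta^2)^2}\,dv\asymp k.$$
Since $|\Im y_0^2|\le8c_1/c$, we get $|\Im Q|\gg R^2$ if $c_1$ is small enough.

For the second claim, consider the vector field $\zeta_j\coloneqq1/(w-x_j)$. Partial fractions give the usual identity
$$-\frac2\beta\partial_\zeta\cH=Y^2-y_0^2+\frac2N-Y'.$$
The component $\zeta_i=1/(\ii\eta)$ is constant, so $\sum_j\partial_j\zeta_j=Y'-2/N+\eta^{-2}$. Therefore $P\coloneqq Y^2-Q$ obeys the loop equation
\begin{equation}\label{loop}
P=-\frac2\beta\cD(\zeta)+\Big(\frac2\beta-1\Big)\Big(\frac2N-Y'\Big)-\frac2{\beta\eta^2}-\psi K-\frac2\beta\partial_\zeta\log\Omega.
\end{equation}
Let $X\coloneqq\|P\|_4$, which is finite as $P$ is bounded. We have $|Y|^2\ll|P|+R^2$, and $1/\eta\le R$ for $\eta\ge\eta_0$. By \eqref{ders}, both $\partial_\zeta P$ and $\partial_\zeta\overline P$ are $O((|P|+R^2)/\eta^2)$, and the last four terms of \eqref{loop} have $L^4$ norm $O((X^{1/2}+R)/\eta)$. Multiply \eqref{loop} by $P\overline P^2$, and apply \eqref{ibp} and H\"older's inequality:
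$$X^4\ll X^2\,\frac{X+R^2}{\eta^2}+X^3\,\frac{X^{1/2}+R}\eta.$$
Hence $X\ll R/\eta+1/\eta^2\ll R/\eta$. Finally, $\Im Y>0$ gives $|Z|=|P|/|Y+y|\ll|P|/R$.
\end{proof}

The counting function $n(v)\coloneqq\#\{j:|x_j-a|\le v\}$ is at most $2v\Im Y(a+\ii v)$. So the lemma implies
\begin{equation}\label{count}
\|Y(a+\ii v)\|_4\ll R(v),\qquad\|n(v)\|_4\ll vR(v)\qquad(v\ge\eta_0).
\end{equation}

\subsection{Recovering the index}

We now integrate the loop equation in $\eta$. Define the real vector field
$$\xi^a\coloneqq-\frac1{\beta\pi}\int_{\eta_0}^\infty\Re\frac\zeta y\,d\eta.$$
By \eqref{R-int} its components are $O(\log N)$. Hence $\|\partial_{\xi^a}\log\Omega\|_2\ll N^{-1}\log N$.

\begin{proposition}\label{index}
We have
\begin{equation}\label{index-eq}
\begin{split}
F(a)-i&=\frac1\pi\int_0^\infty\Re(y-y_0)\,d\eta-\frac\psi{2\pi}\int_{\eta_0}^\infty\Re\frac Ky\,d\eta\\
&\quad+\cD(\xi^a)+\partial_{\xi^a}\log\Omega+\cR_a,
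\end{split}
\end{equation}
where $\|\cR_a\|_2\ll1$.
\end{proposition}

\begin{proof}
We have $\int_0^\infty\Re\frac1{u-w}\,d\eta=\frac\pi2\operatorname{sgn}(u-a)$, and exactly $i-1$ of the $x_j$ lie below $a$. Hence
$$F(a)-i+\frac12=\frac1\pi\int_0^\infty\Re(Y-y_0)\,d\eta.$$
For $\eta\ge\eta_0$ write $Z=(P-Z^2)/2y$, substitute \eqref{loop}, and use $\cD(\zeta)/y=\cD(\zeta/y)+\partial_\zeta(1/y)$. This gives \eqref{index-eq}, with
\begin{equation}\label{rem}
\begin{split}
\pi\cR_a&=-\frac\pi2+\int_0^{\eta_0}\Re Z\,d\eta-\int_{\eta_0}^\infty\Re\Big(\frac{Z^2}{2y}+\frac1{\beta\eta^2y}+\frac1\beta\partial_\zeta\frac1y\Big)d\eta\\
&\quad+\Big(\frac1\beta-\frac12\Big)\int_{\eta_0}^\infty\Re\frac{2/N-y'-Z'}y\,d\eta.
\end{split}
\end{equation}
We bound the three integrals in turn.

Put $w_0\coloneqq a+\ii\eta_0$ and $\vartheta(v)\coloneqq\arctan\frac1v-\frac v{1+v^2}$, so that $\vartheta,\vartheta'\ll(1+v^2)^{-1}$ for $v\ne0$. Then
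\begin{equation}\label{bottom}
\int_0^{\eta_0}\Re Y\,d\eta=\eta_0\Re Y(w_0)+\sum_{j\ne i}\vartheta\Big(\frac{x_j-a}{\eta_0}\Big)\ll\eta_0|Y(w_0)|.
\end{equation}
With \eqref{count} and \eqref{R-int}, this handles the first integral.

The second integrand has $L^2$ norm $O(1/\eta^2R)$ by Lemma \ref{local} and \eqref{ders}, so \eqref{R-int} applies.

In the third integral, $\int\Re(y'/y)\,d\eta$ is the increment of $\arg y$, and so is $O(1)$. Next, $\Re(1/y)\ll1$, and for $\eta\ge N$ we have $\Re(1/y)\ll|\Im Q|/R^3\ll N^2/\eta^2$. So the term $2/N$ contributes $O(1)$. Finally, integration by parts gives
\begin{equation}\label{Zprime}
\int_{\eta_0}^\infty\frac{Z'}y\,d\eta=\ii\frac{Z(w_0)}{y(w_0)}+\int_{\eta_0}^\infty\frac{Zy'}{y^2}\,d\eta,
\end{equation}
which is $O(1)$ in $L^2$, since $y'\ll R/\eta$.
\end{proof}

Everything above holds equally on the line $w=b+\ii\eta$, with $(a,i)$ replaced by $(b,i+m)$. The only change is the sign of $\Im K$. We write $\xi^b,\cR_b$ for the corresponding objects.

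\begin{proposition}[Mean displacement]\label{displace}
In case (A), $\E_qu_i$ and $\E_qu_{i+m}$ are $O(1)$. In case (B), with $\theta\coloneqq\tau/(\pi^2s)$, each of $-\rho_i\E_qu_i$ and $\rho_{i+m}\E_qu_{i+m}$ equals
$$\frac s2\big(1-M(\theta)\big)+O\big(1+|\tau|\sqrt{s/N}\big).$$
\end{proposition}

\begin{proof}
By \eqref{ibp}, the last three terms of \eqref{index-eq} have mean $O(1)$. By \eqref{subg} we have $\Var_qa\ll N$, so $\E_qF(a)=F(\E_qa)+O(1)$. The same is true at $b$, and this settles case (A).

In case (B), put $\Lambda\coloneqq\log(2+\frac s{1+|\tau|})$. Then
$$\int_{\eta_0}^\infty\frac kR\,d\eta\ll\Lambda,\qquad(1+|\tau|)\Lambda^2\ll s.$$
The range $\eta\le\eta_0$ contributes $O(1)$ to the first integral in \eqref{index-eq}, and $y-y_0=-\tau K/(y+y_0)$. So \eqref{index-eq} gives the crude bound $\|u_i\|_2\ll\sqrt N+(1+|\tau|)\Lambda$. Consequently
\begin{equation}\label{crude}
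\frac{\Lambda\|u_i\|_2}N\ll\sqrt{s/N},\qquad\E_qF(a)-i=\rho_i\E_qu_i+O(1+|\tau|s/N).
\end{equation}

We compare $K,y_0,y$ with the deterministic functions of $\eta$
$$K_*\coloneqq\int_0^{s/\rho_i}\frac{\rho_i\,dv}{(\ii\eta-v)^2},\qquad y_{0*}\coloneqq\ii\pi\rho_i,\qquad y_*\coloneqq\ii\sqrt{\pi^2\rho_i^2+\tau K_*}.$$
As in Lemma \ref{local}, $\Im y_*\asymp|y_*|\asymp(1+|\tau|k)^{1/2}$. For $\eta\le N$ we have $y_0-y_{0*}\ll(|u_i|+\eta)/N$. Using $y-y_*=(y^2-y_*^2)/(y+y_*)$ and $|\tau|k\le R^2$, we deduce that
\begin{equation}\label{compare}
\Big|\frac K{y+y_0}-\frac{K_*}{y_*+y_{0*}}\Big|+\Big|\frac Ky-\frac{K_*}{y_*}\Big|\ll|K-K_*|+\frac kR\cdot\frac{|u_i|+\eta}N
\end{equation}
for $\eta\le N$. For $\eta>N$ the left side is $O(k)$.

Now $\hat\rho(v)-\rho_i\ll n(v)/N$ and $b-a=s/\rho_i+O(1+s^2/N)$. Hence
$$|K-K_*|\ll\frac{1+s^2/N}{(\eta+s)^2}+\frac1N\int_0^{Cs}\frac{n(v)\,dv}{(v+\eta)^2}.$$
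By \eqref{count} it follows that
$$\int_{\eta_0}^\infty\|K-K_*\|_2\,d\eta\ll\frac1s+\frac sN+\frac1N\int_0^{Cs}R(v+\eta_0)\,dv\ll\frac1s+\frac sN.$$
We also have \eqref{crude} and $N^{-1}\int_0^Nk\eta\,d\eta\ll\sqrt{s/N}$. So the integral of the left side of \eqref{compare} over $\eta\ge\eta_0$ has $L^2$ norm $O(1/s+\sqrt{s/N})$.

When taking the mean of \eqref{index-eq}, we may therefore replace $K,y_0,y$ by $K_*,y_{0*},y_*$, at a cost of
$$O\big(1+(1+|\tau|)(1/s+\sqrt{s/N})\big)=O\big(1+|\tau|\sqrt{s/N}\big).$$
The term containing $\psi$ then has mean zero. The substitution $\eta=sv/\rho_i$ gives $y_*=\ii\pi\rho_i\sqrt{1+\theta z(v)}$, so by \eqref{M-alt},
$$\frac1\pi\int_0^\infty\Re(y_*-y_{0*})\,d\eta=-\frac s2\big(1-M(\theta)\big).$$
With \eqref{crude}, this proves the claim at $a$. At $b$ one replaces $\rho_i$ by $\rho_{i+m}$ and conjugates $K_*$, which reverses the sign of $\Re y_*$.
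\end{proof}

\section{Mean, variance and repulsion}

In this section we use only case (A). The hypothesis \eqref{except} holds in this case by the semicircle law and \eqref{subg}.

\subsection{The mean}

\begin{lemma}\label{means}
For $\delta N/4\le j\le(1-\delta/4)N$ we have
$$\E u_j\ll1,\qquad\E|Y(x_j+\ii)|\ll1,\qquad\E\ell_j\asymp1.$$
Also $\E n(v)^2\ll v^2$ for all $v\ge1$.
\end{lemma}

\begin{proof}
Since $\delta$ is arbitrary and $n\le N$, everything except the bound $\E\ell_j\gg1$ follows from Proposition \ref{displace} and \eqref{count}. Integration by parts gives $\E\,\ell_j(\partial_{j+1}-\partial_j)\cH=2$, that is,
$$\E\,\ell_j^2\Big(\frac2N+\sum_{l\ne j,j+1}\frac1{(x_j-x_l)(x_{j+1}-x_l)}\Big)=2+\frac2\beta.$$
All terms are positive, so $\E\frac{\ell_j^2}{\ell_l(\ell_j+\ell_l)}\ll1$ for $l=j\pm1$. With probability at least $\frac1e-\frac1{10}$ we have both $\ell_j\ge\E\ell_j$ and $\ell_l\le10\,\E\ell_l$. Hence $\E\ell_j\ll\E\ell_l$, so adjacent gaps have comparable means. On the other hand, the bound on $\E u_j$ shows that $\E(x_{j+r}-x_j)\ge1$ for some large constant $r$. The claim follows.
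\end{proof}

From the lemma and \eqref{parts} we get $\E S=m+O(1)$ and $\E S\asymp m$.

\subsection{The variance}

In case (A) we have $y=y_0$ and $\eta_0\asymp1$. Put
$$\xi\coloneqq\xi^b-\xi^a,\qquad X\coloneqq F(b)-F(a),\qquad\cR_0\coloneqq S-X,\qquad\cR\coloneqq\cR_0+\cR_b-\cR_a.$$
By \eqref{parts}, $\cR_0=-U+O(1+(u_i^2+u_{i+m}^2)/N)$. So Lemma \ref{means} and \eqref{subg} give $\|\cR_0\|_2\ll1$ and $\|S-m\|_2\ll\sqrt N$. Proposition \ref{index} gives
$$S-m=\cD(\xi)+\partial_\xi\log\Omega+\cR,\qquad\|\cR\|_2\ll1.$$
Subtract $\cR$, multiply by $S-m+\cR$, and apply \eqref{ibp}. The result is
\begin{equation}\label{var-id}
\E_q(S-m)^2=\E_q\,\partial_\xi(X+2\cR_0+\cR_b-\cR_a)+O(1).
\end{equation}

For $\eta\le N$ we have $1/y_0=1/(\ii\pi F'(a))+O(\eta/N)$. Inserting this in the definition of $\xi^a$ gives
\begin{equation}\label{xi-form}
\xi^a_j=\frac1{\beta\pi^2F'(a)}\log\Big(1+\frac N{1+|x_j-a|}\Big)+O(1),
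\end{equation}
and similarly for $\xi^b$. Since $F'(b)/F'(a)=1+O((b-a)/N)$, it follows that
$$\partial_\xi X=F'(b)\xi_{i+m}-F'(a)\xi_i=\frac2{\beta\pi^2}\log(1+b-a)+O(1).$$
By Lemma \ref{facts}(iv), this has mean $\frac2{\beta\pi^2}\log m+O(1)$. It remains to show that the other terms in \eqref{var-id} are $O(1)$.

By \eqref{parts},
$$\partial_\xi\cR_0\ll\frac{\log N}N(|u_i|+|u_{i+m}|)+\frac1N\sum_j|\xi_j|.$$
This has bounded mean, because \eqref{xi-form} gives $\sum_j|\xi_j^a|\ll N+\int_1^Nn(v)\frac{dv}v$, and similarly at $b$.

We turn to $\cR_a$; the term $\cR_b$ is treated in the same way. From the bound $\zeta_j-\zeta_l\ll\min(1/\eta,|x_j-x_l|/\eta^2)$, valid on both vertical lines, we get $\xi_j-\xi_i\ll\log(2+|x_j-a|)$. Also
$$\partial_\xi Z=-\sum_j\frac{\xi_j-\xi_i}{(x_j-w)^2}+\Big(\frac2N-y_0'\Big)\xi_i,\qquad\frac2N-y_0'\ll\frac1{N+\eta}.$$
Decomposing dyadically in $|x_j-a|$ and using $\|n(v)\|_2\ll v$, we obtain
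$$\|\partial_\xi Z\|_2\ll\frac{\log(2+\eta)}\eta\qquad(\eta\ge\eta_0).$$
Now substitute \eqref{bottom} and \eqref{Zprime} into \eqref{rem}, and apply $\partial_\xi$. There are three kinds of terms.
\begin{itemize}
\item When the derivative falls on $Z$, the contribution to the mean is $O(1+\int_{\eta_0}^\infty\eta^{-2}\log(2+\eta)\,d\eta)=O(1)$.
\item When it falls on the sum involving $\vartheta$, we get $O(\sum_j\frac{\log(2+|x_j-a|)}{1+|x_j-a|^2})$, which has bounded mean.
\item Otherwise it falls on $y_0$ or $y_0'$, which depend only on $w$. Here $y_0\asymp R$ in modulus, $y_0'\ll R/(N+\eta)$ and $y_0''\ll R/(N+\eta)^2$. So these terms are $\xi_i$ times a quantity of $L^1$ norm $O(1/N)$, and $\xi_i\ll\log N$.
\end{itemize}
Thus $\E_q\partial_\xi\cR_a\ll1$. Passing from $q$ to $p$, we conclude that $\E(S-m)^2=\frac2{\beta\pi^2}\log m+O(1)$. This completes the proof of Theorem \ref{main}(i).

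\subsection{An a priori lower bound}

\begin{lemma}\label{apriori}
For $s\ge\eps m$, both $\P(S\ge s)$ and $\P(S\le s)$ are at least $\exp(-O(1+\alpha^2))$. Consequently
\begin{equation}\label{W-crude}
W(s)\ll1+\alpha^2,\qquad W'(s)\ll1+|\alpha|.
\end{equation}
\end{lemma}

\begin{proof}
We dilate the configuration near $a$ by the factor $1+\mu\coloneqq s/\E S\gg1$. Put
$$A_1\coloneqq1+10\,\E(b-a)\asymp m,\qquad A\coloneqq|\mu|A_1\ll1+|\alpha|,\qquad A_2\coloneqq2(A_1+A).$$
Let $\varphi$ be the continuous function that vanishes outside $[-A_2,A_1]$, is linear on $[-A_2,0]$ and on $[0,A_1]$, and has $\varphi(0)=-\mu A_1$. Its slope is $\mu$ on $(0,A_1)$, and at most $1/2$ in size elsewhere. Let $\xi_j\coloneqq\varphi(x_j-a)$. The map $x\mapsto x+\xi$ is a bi-Lipschitz bijection of the chamber, with Jacobian $\prod_{j\ne i}(1+\varphi'(x_j-a))$. It multiplies $S$ by $1+\mu$ whenever $b-a\le A_1$. So by Lemma \ref{facts}(i), the image $\nu$ of $\P$ gives mass at least $\frac1e-\frac1{10}$ to each of the events $S\ge s$ and $S\le s$.

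Every event $B$ satisfies $\nu(B)\log\frac1{\P(B)}\le\operatorname{Ent}(\nu|\P)+\log2$. It therefore suffices to show that this relative entropy is $O(A^2)$. Write $\phi(r)\coloneqq r-\log(1+r)$. Changing variables and using $\E\partial_\xi\cH=\E\sum_j\partial_j\xi_j$, we find
$$\operatorname{Ent}(\nu|\P)=\E\Big(\frac\beta N\sum_j\xi_j^2+\beta\sum_{j<l}\phi\Big(\frac{\xi_l-\xi_j}{x_l-x_j}\Big)+\sum_{j\ne i}\phi\big(\varphi'(x_j-a)\big)\Big).$$
The first term is $O(A^2)$. We regard the last sum as the diagonal $j=l$ of the second. Every argument $r$ of $\phi$ has $1+r\gg1$, so $\phi(r)\ll\min(|r|,r^2)$.

Group the pairs $(j,l)$ according to the least $D\in\{A_1,2A_1,4A_1,\dots\}$ with $|x_j-a|,|x_l-a|\le D$. Since $|\varphi|\le A$ and $|\varphi'(v)|\le A/\max(A_1,|v|)$, such a pair has $r\ll A/D$. Moreover $r=0$ unless one of the two points is within $A_2$ of $a$. By Lemma \ref{means}, the total contribution is
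$$\ll\sum_DD\min(D,A_2)\min(A/D,A^2/D^2)\ll A^2.$$
This proves the first claim. The bound on $W$ follows from Lemma \ref{facts}(ii). The bound on $W'$ follows by convexity, from $W\ge0$ and the bound on $W$ at $s\pm\min(s/2,1+|\alpha|)$, with $\eps/2$ in place of $\eps$.
\end{proof}

\subsection{Repulsion}

We now prove Theorem \ref{main}(iv).

For the lower bound, let $r\coloneqq s/m$, and contract $x_i,\dots,x_{i+m}$ towards their centroid by the factor $r$. This map has Jacobian $r^m$. It multiplies $S$ by $r$, and the part of $p$ coming from pairs inside the block by $r^{d-m}$. With the other points fixed, the rest of $p$ has the form $\prod_{j=i}^{i+m}\varphi(x_j)$, with $\varphi$ log-concave on $(x_{i-1},x_{i+m+1})$. By Jensen's inequality this product does not decrease. Hence, by Lemma \ref{apriori},
$$\P(S\le s)\ge r^d\,\P(S\le m)\gg r^d.$$

For the upper bound, put $v_j\coloneqq x_{i+j}-x_i$ and $V(v)\coloneqq\prod_{0\le j<l\le m}(v_l-v_j)$. By Pr\'ekopa's theorem, the density of $v=(v_1,\dots,v_m)$ on the cone $0<v_1<\dots<v_m$ has the form $G=V^\beta G_0$, with $G_0$ log-concave. (The analogous factorization of the limiting law of one gap is reported in \cite{johnston}.) We bound $\sup G_0$ in terms of entropy, adapting a standard argument; compare \cite{bm}. For $v,v^0$ in the cone,
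$$G\Big(\frac{v+v^0}2\Big)\ge2^{m-d}\,V(v)^\beta\,G_0(v)^{1/2}G_0(v^0)^{1/2}.$$
Integrating in $v$ gives $2^d\ge G_0(v^0)^{1/2}\,\E G_0(v)^{-1/2}$. By Jensen's inequality,
\begin{equation}\label{supG}
\sup G_0\le4^d\exp\big(\E\log G(v)-\beta\,\E\log V(v)\big).
\end{equation}
By Lemmas \ref{facts}(iv) and \ref{means},
$$\beta\,\E\log V(v)=\beta\sum_{0\le j<l\le m}\log(l-j)+O(m^2)=(d-m)\log m+O(m^2).$$

Conditioning does not increase entropy. Also, the conditional density of $x_j$ given all the other points is bounded by its total variation, which is the conditional mean of $|\partial_j\cH|$. Hence the chain rule for entropy and Jensen's inequality give
$$\E\log G(v)\le\sum_{j=i+1}^{i+m}\log\E|\partial_j\cH|.$$
With $t\coloneqq1+\min(1,\beta/2)$ we have
$$\Big|\frac1\beta\partial_j\cH-\Re Y(x_j+\ii)\Big|\le\sum_{l\ne j}\frac1{|x_l-x_j|(1+|x_l-x_j|^2)}\le\sum_{l\ne j}|x_l-x_j|^{-t}.$$
The case $m=1$ of the factorization above, with Lemmas \ref{facts}(iii) and \ref{means}, gives $\E\ell_l^{-t}\ll1$ in the bulk. By convexity, $\E|x_l-x_j|^{-t}\ll\min(|l-j|,\delta N/2)^{-t}$. Thus $\E|\partial_j\cH|\ll1$, and $\E\log G(v)\le O(m)$.

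Now \eqref{supG} gives $\sup G_0\le e^{O(m^2)}m^{m-d}$. Since $S\le s$ forces $v_m\le Cs$, we conclude that
$$\P(S\le s)\le\sup G_0\cdot\frac{(Cs)^d}{m!}\le e^{O(m^2)}(s/m)^d.$$
As $d\asymp m^2$, this is the required bound.

\section{The density of a sum of gaps}

Parts (ii) and (iii) of Theorem \ref{main} both come from the following estimate.

\begin{proposition}\label{score}
There is $c_0>0$ such that for $s\ge\eps m$ with $|\alpha|\le c_0N$,
$$W'(s)=\beta I_m'(s)+O\Big(\frac{1+\kappa|\alpha|}L\Big).$$
\end{proposition}

\begin{proof}
We apply Section \ref{loop-sec} with
$$h(u)\coloneqq e^{W'(s)u}\chi(u),\qquad\chi(u)\coloneqq\big(1-4(u-s)^2/\eps^2\big)_+^5,$$
and begin by checking the hypotheses of case (B).

Under $q_1$, the density of $S$ is proportional to $\chi\tilde f$, where $\tilde f(u)\coloneqq e^{W'(s)u-W(u)}$ is nonincreasing on either side as $u$ moves away from $s$. Hence
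$$\int|\chi'/\chi|^4\chi\tilde f\ll\int_{|u-s|\le\eps/2}\tilde f\le2\int_{|u-s|\le\eps/4}\tilde f\ll\int\chi\tilde f.$$
So $(\chi'/\chi)(S)$ is bounded in $L^4(q_1)$.

Let $W^*$ be the maximum of $W$ on the support of $\chi$. Lemma \ref{bary} gives
\begin{equation}\label{shift}
|\E_{q_1}x-\E x|^2\ll N(1+W^*),
\end{equation}
which is $O(c_0^2N^3)$ by \eqref{W-crude}. Suppose that $|\E_{q_1}u_i|\ge\delta_1N$. Since $\E_{q_1}x_j$ increases with $j$, Lemma \ref{means} would give $|\E_{q_1}x_j-\E x_j|\gg N$ for $\gg N$ indices $j$. This is impossible if $c_0$ is small. The same applies to $u_{i+m}$, and \eqref{except} now follows from \eqref{subg}.

It follows that $\|\psi\|_4\ll1$ and, by \eqref{W-crude}, that $\tau\ll1+|\alpha|\ll s$. So we are in case (B) if $c_0$ is small enough. Integration by parts in one variable gives $\E_{q_1}(h'/h)(S)=\E_{q_1}W'(S)$, and therefore
\begin{equation}\label{sandwich}
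W'(s-\eps/2)-O(1/N)\le\frac\beta2\tau\le W'(s+\eps/2)+O(1/N).
\end{equation}

Now take the mean of \eqref{parts} under $q$. The left side is $s+O(1)$. By \eqref{shift}, Lemma \ref{means} and Cauchy--Schwarz, $\E_qU\ll1+\sqrt{mW^*/N}$. Proposition \ref{displace} then yields
$$sM(\theta)=m+O(\cE),\qquad\cE\coloneqq1+\sqrt{s/N}\,\big(|\tau|+\sqrt{W^*}\big).$$
Both $\theta$ and $\Theta(m/s)$ are $O((1+|\alpha|)/s)$. By \eqref{M-der}, $|M'|\gg L$ between these two points. Hence $s(\theta-\Theta(m/s))\ll\cE/L$, which means that
\begin{equation}\label{tau-eq}
\frac\beta2\tau=\beta I_m'(s)+O(\cE/L).
\end{equation}
Apply \eqref{sandwich} and \eqref{tau-eq} with $s$ replaced by $s\pm\eps/2$, and recall from \eqref{I-der} that $I_m''\ll1/L$. This gives $W'(s)=\beta I_m'(s)+O(\cE/L)$, where $\cE$ is now the larger of its values at $s\pm\eps/2$.

We use this conclusion twice. Each use shrinks the range of $s$ a little, which is harmless because $\eps$ is arbitrary and $c_0$ may be decreased. First, \eqref{W-crude} gives $\cE\ll1+|\alpha|$, so by \eqref{I-der},
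\begin{equation}\label{W-better}
\tau,\ W'(s)\ll\frac{1+|\alpha|}L,\qquad W(s)\le W(m)+\alpha W'(s)\ll1+\frac{\alpha^2}L.
\end{equation}
These bounds in turn give $\cE\ll1+\kappa|\alpha|$, and the proposition follows.
\end{proof}

Integrating from $m$ to $s$, we obtain in the same range
\begin{equation}\label{W-final}
W(s)-W(m)=\beta I_m(s)+O\Big(\frac{|\alpha|+\kappa\alpha^2}L\Big).
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
By \eqref{W-crude} we have $W\ll1$ on $[m,m+1]$, so $\max f\ll1$. We may therefore assume that $m$ is large. For $\alpha=\sigma z$ with $|z|\le\sigma^{1/2}$, we have $L\asymp\sigma^2$ and $\kappa\ll1/\sigma$. So \eqref{W-final} and \eqref{I-mid} give
$$f(m+\sigma z)=f(m)\,e^{-z^2/2}\Big(1+O\Big(\frac{1+z^2}\sigma\Big)\Big).$$
By log-concavity, $f(m+\sigma z)\le f(m)e^{-\sigma^{1/2}|z|/4}$ for $|z|>\sigma^{1/2}$. Integrating in $z$ shows that $\sigma f(m)=(2\pi)^{-1/2}+O(1/\sigma)$, and the claim follows.
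\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(iii)]
Write $I\coloneqq I_m(s)$, so that $1+I\asymp1+\alpha^2/L$ by \eqref{I-order}. We use the preceding estimates with $\eps/2$ in place of $\eps$. Suppose first that $|\alpha|\le c_2N$, where $c_2$ is a small constant. Since $W(m)\ll1$, \eqref{W-final} gives
$$W(s)=\beta I+O(1+I^{1/2}+\kappa I).$$
We claim that $\log\frac1{T(s)}=W(s)+O(1+I^{1/2})$.

If $s$ lies between $m$ and the mode of $f$, then $W(s)\le W(m)\ll1$. Otherwise Lemma \ref{facts}(ii) applies. In both cases $T(s)\ll e^{-W(s)}$.

For the reverse bound, let $\Delta\coloneqq\eps\sqrt L/4$. On $[s-\Delta,s+\Delta]$ the quantity $L$ changes by a bounded factor, so by \eqref{W-better}, $W$ changes by $O(1+I^{1/2})$. Also $\max f\gg\log^{-1/2}(2+m)$ by part (i) and Lemma \ref{facts}(i), while $\log(2+m)/L\le1+|\alpha|/L\ll1+I^{1/2}$. Integrating $f$ over $[s,s+\Delta]$ or $[s-\Delta,s]$ now gives $T(s)\ge\exp(-W(s)-O(1+I^{1/2}))$, as claimed.

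This proves the asymptotic formula in this range. Lemma \ref{apriori} at $s=m$ shows that $T\le1-c$ everywhere, and $\kappa$ is small by \eqref{kappa} if $c_2$ is small. So we also obtain $\log\frac1{T(s)}\asymp1+I$.

Finally suppose that $|\alpha|>c_2N$. Then $I\asymp\alpha^2$ and $\kappa\gg1$, so both assertions follow from $\log\frac1{T(s)}\asymp\alpha^2$. The upper bound is Lemma \ref{apriori}. For $|\alpha|\le CN$, the lower bound follows from the case $|\alpha|=c_2N$ by monotonicity. For $\alpha>CN$, the event $S\ge s$ forces $a\le-\alpha/2$ or $b\ge\alpha/2$, and hence $|x|^2/N\ge\delta\alpha^2/4$. By homogeneity, $\beta|x|^2/N$ has a Gamma distribution with shape parameter $O(N^2)$. So this event has probability at most $e^{-c\alpha^2}$ if $C$ is large.
\end{proof}

\section{Variance of interlacing statistics}

We finish by proving Theorem \ref{interlace}, so now $\beta=2$. The second assertion follows from the first and Theorem \ref{main}(i). For the first we may take the $a_l$ to be real. Put $z_l\coloneqq\sqrt{N/2}\,\lambda_l'$ and $c_l\coloneqq a_l\rho_l$. The statistic is then
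$$\Phi\coloneqq\sum_lc_l(z_l-x_l).$$
By Cramer's rule for the last diagonal entry of the resolvent, and unitary invariance, we may realize $z_l$ as the root in $(x_l,x_{l+1})$ of
$$\sum_j\frac{E_j}{x_j-z}=0,$$
where the $E_j$ are standard exponential variables, independent of each other and of $x$. Define
$$r_l\coloneqq\Big(\sum_j\frac{E_j}{(x_j-z_l)^2}\Big)^{-1/2},\qquad V_{lj}\coloneqq\frac{r_l\sqrt{E_j}}{x_j-z_l}.$$
By partial fractions, the rows of $(V_{lj})$ are orthonormal. Implicit differentiation gives
$$\frac{\partial z_l}{\partial x_j}=V_{lj}^2,\qquad\sqrt{E_j}\,\frac{\partial z_l}{\partial E_j}=-r_lV_{lj}.$$
Since $r_l^2\le\ell_l^2/(E_l+E_{l+1})$, we also have $\E(r_l^2|x)\le\ell_l^2$.

The Laguerre operator has spectral gap $1$, so the corresponding Poincar\'e inequality gives
\begin{equation}\label{cond-var}
\Var(\Phi|x)\le\E\Big(\sum_jE_j\Big(\frac{\partial\Phi}{\partial E_j}\Big)^2\,\Big|\,x\Big)=\sum_lc_l^2\,\E(r_l^2|x)\le\sum_lc_l^2\ell_l^2.
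\end{equation}

Next let $\bar\Phi\coloneqq\E(\Phi|x)$ and $\pi_{lj}\coloneqq\E(V_{lj}^2|x)$, so that $\sum_j\pi_{lj}=1$. For $v\in\R^N$,
$$\partial_v\bar\Phi=\sum_{l,j}c_l\pi_{lj}(v_j-v_l),\qquad\langle v,\nabla^2\cH\,v\rangle\ge\sum_{l\ne j}\frac{(v_j-v_l)^2}{(x_j-x_l)^2}.$$
The Brascamp--Lieb inequality \cite{bl} and Cauchy--Schwarz therefore give
$$\Var\bar\Phi\le\E\langle\nabla\bar\Phi,(\nabla^2\cH)^{-1}\nabla\bar\Phi\rangle\le\E\sum_lc_l^2\sum_j\pi_{lj}^2(x_j-x_l)^2.$$
Now $|x_j-x_l|\le|x_j-z_l|+\ell_l$ and $V_{lj}^2|x_j-z_l|=r_l|V_{lj}|\sqrt{E_j}$. Since $\E E_j=1$, it follows that
$$\pi_{lj}|x_j-x_l|\le\E(r_l^2V_{lj}^2|x)^{1/2}+\pi_{lj}\ell_l.$$
As a vector in $j$, each term on the right has Euclidean norm at most $\ell_l$. Hence $\Var\bar\Phi\le4\sum_lc_l^2\,\E\ell_l^2$. Adding the mean of \eqref{cond-var}, we obtain
$$\Var\Phi\le5\sum_lc_l^2\,\E\ell_l^2=5\sum_la_l^2\,\E g_l^2,$$
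which proves the theorem.

\end{document}
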